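# Equilibration of quarkonium in medium: a sharp criterion for the NRQCD Lindblad equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Lindblad equation for quarkonium with SU($N_c$) color and heavy quark recoil equilibrates, and we determine when it does not. In a periodic box in the continuum, for any dimension $d$ and any smooth potential, the answer is controlled by an explicit number $\nu$, which is $16M/3T-d$ for Gaussian noise. For $\nu>0$ every initial state approaches a unique steady state, exponentially fast if it has a finite momentum moment. Moments of the steady state are finite below order $\nu$ and infinite above it. For $\nu<0$ no steady state exists. We also bound the deviation from the Boltzmann distribution, uniformly in the volume and the damping strength.

## 1 Introduction

A heavy quark pair produced in a relativistic heavy-ion collision exchanges energy and color with the quark-gluon plasma (QGP). In the quantum Brownian regime, its evolution is described by a Lindblad equation derived from non-relativistic QCD (NRQCD) [1]. A basic test of this description is whether a pair left in a static QGP forgets its initial state and becomes thermal.

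Akamatsu and Miura [2] simulated the SU(3) equation with dissipation on a one-dimensional lattice at $T=0.1M$. Two initial conditions led to the same occupations, which were fitted by a Boltzmann distribution with $T_{\rm fit}=0.101M$. They noted that an analytic proof of equilibration was missing. The simulation was extended in [3].

Delorme et al. [4] obtained the steady state of a closely related one-dimensional equation. They calculated its departure from the thermal momentum distribution and traced it to the second-order term that secures positivity. Brambilla, Magorsch and Vairo [5] simulated the dipole equation of potential NRQCD (pNRQCD) in three dimensions and argued for uniqueness from a commutant criterion. Recent work goes beyond the derivative expansion [6]; see [7] for a review. Table 1 summarizes the situation.

**Table 1.** Results on the equilibration of quarkonium with SU(3) color and dissipation.

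| Description | Setup | Method |
|---|---|---|
| NRQCD | 1D lattice | Stochastic simulation [2, 3] |
| NRQCD | 1D lattice | Direct solution, analysis of the momentum distribution [4] |
| pNRQCD | 3D, radial lattice, angular momentum cutoff | Simulation, commutant argument [5] |
| NRQCD | Any $d$, continuum | Proof of threshold, convergence and tail exponent (this work) |

On a finite lattice a steady state always exists. In the continuum its existence is a dynamical question, which a commutant criterion cannot decide. General methods for quantum Markov semigroups [8, 9] require a Lyapunov operator and a proof of irreducibility. To our knowledge neither was available for quarkonium, and we supply both. The setting is restricted as follows:

- The medium is static and contains one pair.
  – As in [2, 3], we follow the relative motion with the center of mass at rest.
- The volume is finite.
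  – Otherwise an unconfined pair can diffuse apart indefinitely.
- The potential is smooth.
  – The Coulomb singularity must be regulated, as it is in [2].

We state the criterion in Sec. 2, prove it in Sec. 3, and compare the steady state with the Boltzmann distribution in Sec. 4.

## 2 Lindblad equation for quarkonium

### 2.1 Quarkonium described by NRQCD in a box

The QGP fills a periodic box of side $\ell$, so momentum transfers are $k\in(2\pi/\ell)\mathbb Z^d$. The relative momentum $p$ changes by $k/2$, and the relative coordinate $r$ lives on $\mathbb T=\mathbb R^d/(2\ell\mathbb Z)^d$. The Hilbert space is $\mathcal H=L^2(\mathbb T)\otimes\mathbb C^{N_c}\otimes\mathbb C^{N_c}$, with $N_c\ge3$.

The color charges are $u^a=t^a\otimes1$ and $v^a=-1\otimes t^{a*}$. The traceless matrix $\Theta=-u^av^a$ equals $C_F$ on the singlet and $-1/2N_c$ on the octet. The Hamiltonian and the couplings to the medium are

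$$H=\frac{p^2}{M}+V(r)\Theta,\qquad A^a_k=\sqrt{D_k}\,\big(u^ae^{ik\cdot r/2}+v^ae^{-ik\cdot r/2}\big).\tag{1}$$

We assume that $V$ is real and smooth, and that $D_k=D_{-k}>0$ decreases faster than any power of $k$. With $D(r)=\sum_kD_ke^{ik\cdot r}$ and $\dot A=i[H,A]$, the Lindblad equation [1, 2] reads

$$\frac{d\rho}{dt}=\mathcal L\rho=-i[H',\rho]+\sum_{k,a}\Big(L^a_k\rho L^{a\dagger}_k-\tfrac12\{L^{a\dagger}_kL^a_k,\rho\}\Big),\tag{2}$$

$$L^a_k=A^a_k+\frac{i}{4T}\dot A^a_k,\qquad H'=H-\frac{\{p,\nabla D\}}{4MT}\,\Theta.\tag{3}$$

Our theorems refer to the operator ordering in (3), which is the general formula of [2]. The reduction printed in [3] differs from it by a term $-(k^2/16MT)A^a_k$ in $L^a_k$.

A unitary mixing of $k$ and $-k$ leaves (2) unchanged and gives Hermitian couplings $A_\mu$. These are $A^a_0$ and, for each pair $\pm k$,

$$\sqrt{2D_k}\cos(k\cdot r/2)\,(u^a+v^a),\qquad \sqrt{2D_k}\sin(k\cdot r/2)\,(u^a-v^a).\tag{4}$$

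Each $A_\mu$ is a real function times a constant color matrix. Put $B_\mu=\dot A_\mu/4T$, so that $L_\mu=A_\mu+iB_\mu$ and $H'=H+\frac12\sum_\mu\{A_\mu,B_\mu\}$. The generator acting on observables becomes

$$\mathcal L^*X=i[H,X]+\sum_\mu\Big(-\tfrac12[A_\mu,[A_\mu,X]]+i\{B_\mu,[A_\mu,X]\}-\tfrac12[B_\mu,[B_\mu,X]]\Big).\tag{5}$$

The three terms in the sum describe decoherence, friction, and the correction that secures positivity.

We also need the matrix inequality

$$\sum_\mu\partial_iA_\mu\,\partial_jA_\mu=\tfrac12\sum_kD_k\,k_ik_j\,(C_F+\Theta\cos k\cdot r)\ \ge\ c_0\,\delta_{ij},\qquad c_0>0.\tag{6}$$

It holds because every term is nonnegative, $\cos k\cdot r$ and $\cos2k\cdot r$ cannot both equal $-1$, and $\mathbb T$ is compact.

### 2.2 Condition for equilibration

For a unit vector $\hat p$, define

$$\nu(\hat p)=2+\frac{\sum_kD_k\,(k\cdot\hat p)^2\,(32MT-3k^2)}{\sum_kD_k\,(k\cdot\hat p)^4},\tag{7}$$

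and let $\nu_-$ and $\nu_+$ be its minimum and maximum. They coincide if $d=1$, or if the second and fourth moments of $D_k$ are isotropic. In that case

$$\nu=\frac{32(d+2)}{3}\,MT\,\frac{\sum_kD_k|k|^2}{\sum_kD_k|k|^4}-d.\tag{8}$$

Let $\langle p\rangle=(1+p^2)^{1/2}$ in some fixed unit. We write $\|X\|_{\rm tr}$ for the trace norm, and $\|X\|_s=\|\langle p\rangle^{s/2}X\langle p\rangle^{s/2}\|_{\rm tr}$. For a state, $\|\rho\|_s={\rm Tr}\,\langle p\rangle^s\rho$.

**Theorem 1.** *Equation (2) generates a completely positive, trace-preserving evolution with the following properties.*

*(a) If $\nu_->0$, there is exactly one steady state $\sigma$. It has no zero eigenvalue, and $\|\rho(t)-\sigma\|_{\rm tr}\to0$ for every initial state. For each $0<s<\nu_-$ we have $\|\sigma\|_s<\infty$, and there are $C,\gamma>0$ such that*

$$\|\rho(t)-\sigma\|_s\le Ce^{-\gamma t}\,\|\rho(0)\|_s.$$

*(b) If $\nu_->0$ and $s>\nu_+$, then $\|\sigma\|_s=\infty$. In particular, $\sigma$ is not a Gibbs state of $H$ at any temperature.*

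*(c) If $\nu_+<0$, there is no steady state.*

The exponent does not depend on $V$, on $N_c$, or on the normalization of $D$. It reflects a competition between friction and the last term of (5), which gives a momentum diffusion growing like $p^2$. Momentum-dependent diffusion is a known source of power-law tails in classical kinetics [10], and the same term is responsible for the distortion found in [4].

For the model of [2], $D(r)\propto e^{-(Tr)^2}$. Poisson summation gives

$$\nu_\pm=\frac{16M}{3T}-d,\tag{9}$$

up to corrections exponentially small in $(T\ell)^2$. This model therefore equilibrates throughout the non-relativistic regime in one, two and three dimensions. At $T=0.1M$ the exponent is about 50, so the tail is very steep.

The weak-coupling kernel behaves differently. Take $d=3$ and $D_k\propto e^{-k^2/\Lambda^2}/[\,|k|(k^2+m_D^2)^2]$, with any positive value at $k=0$. Its second moment grows like $\ln\Lambda$ and its fourth like $\Lambda^2$, so $\nu_\pm\to-3$ as $\Lambda\to\infty$. The steady state is lost when $\Lambda^2$ exceeds a value of order $MT\ln(\Lambda/m_D)$. Thus the cutoff cannot be removed from (2), even at fixed $T\ll M$.

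The condition $N_c\ge3$ is necessary. For $N_c=2$ and even $V$, the reflection $r\to-r$ combined with $u^a\leftrightarrow v^a$ commutes with $H'$ and with every $L_\mu$.

## 3 Long-time solution of the Lindblad equation

### 3.1 Motion at large momentum

Let $\Psi^m$ denote the classical matrix-valued pseudodifferential operators of order $m$ on $\mathbb T$. We use three standard facts [11]:

- In a product, orders add and principal symbols multiply.
- A commutator loses one order when the two principal symbols commute.
- A symmetric element of $\Psi^m$ lies between $\pm C\langle p\rangle^m$.

Sums over $\mu$ converge, because each symbol seminorm of a summand is at most $D_k$ times a power of $k$. Below, $P$ denotes the projector on a sufficiently large ball of momenta.

A fast pair changes color at a rate of order $p^2$, while $\ln|p|$ changes at a rate of order one. Color can therefore be averaged out. We implement this with a perturbed Lyapunov function, a device from classical stochastic averaging [12].

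**Lemma 1.** *Let $s\in\mathbb R$ and $w=\langle p\rangle^s$. Then $\mathcal L^*w\in\Psi^s$. Moreover, there is a symmetric $W\in w+\Psi^{s-2}$ with $\frac12w\le W\le2w$ such that $\mathcal L^*W\in\Psi^s$ has the scalar principal symbol $\lambda_s(\hat p)|p|^s$, where*

$$\lambda_s(\hat p)=\frac{C_F}{64M^2T^2}\;s\,\big(s-\nu(\hat p)\big)\sum_kD_k(k\cdot\hat p)^4.\tag{10}$$

*Proof.* First set $V=0$. Each channel in (5) then contributes the square of its color matrix times a colorless operator in $\Psi^s$. Since $\sum_a(u^a\pm v^a)^2=2C_F\mp2\Theta$, the result is $\Theta$ times a colorless element of $\Psi^s$, plus

$$2C_F\sum_kD_k\Big(1-\epsilon\,q\cdot p-\tfrac{\epsilon}{2}q^2\Big)^2\big[w(p+q)-w(p)\big],\qquad q=\frac k2,\quad\epsilon=\frac1{2MT}.$$

Expand this for large $p$. The term of order $s+1$ is odd in $q$ and cancels. At order $s$ the summand is $2C_FD_k$ times

$$\frac{\epsilon^2}{2}(q\cdot p)^2(q\cdot\partial_p)^2|p|^s-\epsilon(2-\epsilon q^2)(q\cdot p)(q\cdot\partial_p)|p|^s
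=\frac{\epsilon^2}{2}\,s\,|p|^s(q\cdot\hat p)^2\Big[(s-2)(q\cdot\hat p)^2+3q^2-\frac4\epsilon\Big].$$

The sum over $k$ equals $\lambda_s(\hat p)|p|^s$.

Now restore $V$. Write $B_\mu=B^0_\mu+B^1_\mu$, where $B^1_\mu=iV[\Theta,A_\mu]/4T\in\Psi^0$. All new terms in (5) lie in $\Psi^{s-1}$, except those proportional to

$$[B^0_\mu,[B^1_\mu,w]]\quad\text{and}\quad[B^1_\mu,[B^0_\mu,w]].$$

These lie in $\Psi^s$. Their principal symbols are matrix commutators and are therefore traceless. Hence $\mathcal L^*w\in\Psi^s$, and its principal symbol is $\lambda_s|p|^s+F(r,p)$ with $F$ Hermitian and traceless.

It remains to cancel $F$. Let $X\in\Psi^{s-2}$ have principal symbol $x$. Only the last term of (5) contributes to $\mathcal L^*X$ at order $s$. It gives $-\mathcal Mx$, where

$$\mathcal Mx=\tfrac12\sum_\mu[b_\mu,[b_\mu,x]],\qquad b_\mu=\frac{p\cdot\nabla A_\mu}{2MT}.$$

The map $\mathcal M$ is self-adjoint and nonnegative on color matrices. Its kernel consists of the matrices commuting with all $b_\mu$.

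Fix $r$ and $p\neq0$, and choose $k$ with $k\cdot p\ne0$. At least one of $\cos(k\cdot r/2)$ and $\cos(k\cdot r)$ is nonzero. By (4), applied to $k$ or $2k$, a matrix in the kernel commutes with every $u^a-v^a$. Since

$$[u^a-v^a,\,u^b-v^b]=if^{abc}(u^c+v^c),$$

it commutes with all $u^a$ and $v^a$, and is a multiple of the identity.

Thus $x=\mathcal M^{-1}F$ is a smooth Hermitian symbol of degree $s-2$. Choose a symmetric $X$ with this symbol and put $W=w+(1-P)X(1-P)$. For $P$ large enough, $\frac12w\le W\le2w$. ∎

The remainder in $\Psi^{s-1}$ is at most a small multiple of $w$ plus a multiple of $P$. Hence, for some $c,C>0$,

$$\mathcal L^*W\le-cW+CP\qquad\text{if }\lambda_s<0\text{ in all directions},\tag{11}$$

$$\mathcal L^*W\ge cW-CP\qquad\text{if }\lambda_s>0\text{ in all directions}.\tag{12}$$

### 3.2 Density matrix

We construct the solution by summing over quantum jumps, following Davies and Chebotarev–Fagnola [13]. The operator

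$$G=-iH'-\tfrac12\sum_\mu L_\mu^\dagger L_\mu$$

is dissipative and of second order, and it is strongly elliptic by (6). Its form domain is the Sobolev space $H^1$, and the domain of $G^n$ is $H^{2n}$. Therefore $e^{tG}$ is an analytic contraction semigroup. It acts continuously on $C^\infty$, and for $t>0$ it maps $\mathcal H$ into $C^\infty$, analytically in $t$.

For a jump history $\omega=(t_1,\mu_1,\dots,t_n,\mu_n)$ with $0<t_1\le\dots\le t_n\le t$, set

$$\psi_\omega=e^{(t-t_n)G}L_{\mu_n}\cdots L_{\mu_1}e^{t_1G}\psi,\qquad
\rho_n(t)=\sum_{\mu_1,\dots,\mu_n}\int dt_1\cdots dt_n\,|\psi_\omega\rangle\langle\psi_\omega|.\tag{13}$$

Define $\Phi_t(|\psi\rangle\langle\psi|)=\sum_n\rho_n(t)$. For smooth $\psi$, each $\rho_n$ has all moments finite. For any pseudodifferential $X$, differentiation gives

$$\frac{d}{dt}{\rm Tr}\,X\sum_{n\le m}\rho_n={\rm Tr}\,(\mathcal L^*X)\sum_{n\le m}\rho_n-\sum_\mu{\rm Tr}\,L_\mu^\dagger XL_\mu\,\rho_m.$$

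For $X=\langle p\rangle^s$ the last term is nonpositive, and $\mathcal L^*X\le C_sX$ by Lemma 1. Gronwall's inequality then bounds every moment of $\sum_n\rho_n$ by $e^{C_st}$ times its initial value. Consequently the time integral of the last term tends to zero as $m\to\infty$, for every $X$. We obtain

$${\rm Tr}\,X\Phi_t\rho-{\rm Tr}\,X\rho=\int_0^td\tau\,{\rm Tr}\,(\mathcal L^*X)\,\Phi_\tau\rho.\tag{14}$$

The choice $X=1$ shows that $\psi\mapsto(\psi_\omega)_\omega$ is an isometry. So (13) extends to all $\psi\in\mathcal H$, and it defines a strongly continuous, completely positive, trace-preserving semigroup. By density, (14) holds whenever $\|\rho\|_s<\infty$ and $X,\mathcal L^*X\in\Psi^s$ for some $s\ge0$.

### 3.3 Mixing of position and color

Dissipation makes the $L_\mu$ non-Hermitian, so an invariant subspace need not reduce them. We overcome this by combining two nearly opposite hard scatterings.

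**Lemma 2.** *(a) A steady state has no zero eigenvalue. (b) For any two states $\rho$ and $\rho'$, there is a time $t$ at which $\Phi_t\rho$ and $\Phi_t\rho'$ have non-orthogonal supports.*

*Proof.* Let $\mathcal K_t$ be the support of $\Phi_t\rho$ for $t>0$. By (13) and continuity in the jump times, it is the closure of the span $S_t$ of all $\psi_\omega$, with $\psi$ running over the eigenvectors of $\rho$ with nonzero eigenvalue. We have

$$S_t\subset C^\infty,\qquad L^a_kS_t\subset S_t,\qquad e^{\tau G}\mathcal K_t\subset\mathcal K_{t+\tau}.$$

Write $e_q=e^{iq\cdot r}$. Then

$$\frac{L^a_{2q}}{\sqrt{D_{2q}}}=u^aJ_q+v^aJ_{-q}-\frac{V}{4T}[\Theta,\,u^ae_q+v^ae_{-q}],\qquad J_q=e_q\Big(1-\frac{2q\cdot p+q^2}{4MT}\Big).$$

Fix $q'$ and $\chi\in S_t$, and let $|q|\to\infty$ in

$$\frac{(4MT)^2}{|q|^4}\,\frac{L^b_{2(q'-q)}L^a_{2q}}{\sqrt{D_{2(q'-q)}D_{2q}}}\;\chi\ \in\ S_t.$$

There are three kinds of terms.

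1. Terms containing $V$ are $O(|q|^{-2})$ in norm.
2. Terms with one $u$ and one $v$ are bounded and carry a factor $e_{\pm2q}$. They converge weakly to zero.
3. The remaining terms converge in norm to $-Y^{ba}\chi$, where $Y^{ba}=u^bu^ae_{q'}+v^bv^ae_{-q'}$.

A closed subspace is weakly closed, so $Y^{ba}\mathcal K_t\subset\mathcal K_t$. Now use

$$u^bu^a=\frac{\delta^{ab}}{2N_c}+\tfrac12(d^{bac}+if^{bac})u^c,\qquad v^bv^a=\frac{\delta^{ab}}{2N_c}+\tfrac12(-d^{bac}+if^{bac})v^c.$$

Contracting $Y^{ba}$ with $f^{bac}$ and with $d^{bac}$ gives nonzero multiples of $u^ce_{q'}\pm v^ce_{-q'}$. This is where $N_c\ge3$ is needed.

Hence $\mathcal K_t$ is invariant under all $u^ce_q$ and $v^ce_q$. This family is closed under adjoints and generates all matrix-valued multiplication operators. The projector on $\mathcal K_t$ commutes with all of them, so it is the indicator function of a set $E_t\subset\mathbb T$.

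The closed span $\mathcal K$ of all $\mathcal K_t$ then also has an indicator function $1_E$ as its projector, and it is invariant under $e^{\tau G}$. We use Ouhabaz's criterion [14]: if a closed subspace is invariant under the semigroup of a densely defined, closed, continuous, accretive form, then its projector preserves the form domain. Applied to a constant wave function, this gives $1_E\in H^1(\mathbb T)$. Therefore $1_E$ is constant and $\mathcal K=\mathcal H$. For a steady state $\mathcal K_t=\mathcal K$, which proves (a).

For (b), use primes for the objects belonging to $\rho'$. Since $\mathcal K=\mathcal H$, some $E_{t_0}$ meets $E'_1$ in a set of positive measure. Choose $0\ne\chi\in\mathcal K_{t_0}\cap\mathcal K'_1$ and put $\chi_\tau=e^{\tau G}\chi$.

At some point $r_0$, the analytic function $\tau\mapsto\chi_\tau(r_0)$ is not identically zero, so its zeros are isolated. For a suitable $t$, the smooth functions $\chi_{t-t_0}\in\mathcal K_t$ and $\chi_{t-1}\in\mathcal K'_t$ are therefore both nonzero near $r_0$. Thus $E_t\cap E'_t$ has positive measure. ∎

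### 3.4 Equilibration and its failure

**Proof of Theorem 1(a).** We adapt the argument of Harris's theorem [15] to density matrices. Let $0<s<\nu_-$. Equations (11) and (14) give, for $\rho\ge0$ and some constant $K$,

$${\rm Tr}\,w\Phi_t\rho\le\theta^2\,{\rm Tr}\,w\rho+K^2\,{\rm Tr}\,\rho\le{\rm Tr}\,Z^2\rho,\qquad\theta=2e^{-ct/2},\quad Z=\theta w^{1/2}+K.$$

For Hermitian $X$, split $ZXZ$ into its positive and negative parts and conjugate both by $Z^{-1}$. This writes $X=X_+-X_-$ with $X_\pm\ge0$ and ${\rm Tr}\,Z^2(X_++X_-)=\|ZXZ\|_{\rm tr}$. Since $\|w^{1/2}X\|_{\rm tr}\le\|X\|_s$, we find

$$\|\Phi_tX\|_s\le\|ZXZ\|_{\rm tr}\le(\theta^2+2\theta K)\,\|X\|_s+K^2\|X\|_{\rm tr}.\tag{15}$$

In particular, $\|\Phi_tX\|_s\le C_1\|X\|_s$ for all $t$.

Let $\mathcal C$ be the set of traceless Hermitian $X$ with $\|X\|_s\le1$. It is compact in the trace norm, because $w^{-1/2}$ is a compact operator. For $X\in\mathcal C$, the norm $\|\Phi_tX\|_{\rm tr}$ decreases to a limit $m$. The orbit stays in $C_1\mathcal C$, so it has a limit point $Y$, and $\|\Phi_tY\|_{\rm tr}=m$ for all $t\ge0$.

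If $m>0$, the positive and negative parts of $Y$ are both nonzero and must keep orthogonal supports forever. This contradicts Lemma 2(b). Hence $m=0$, and Dini's theorem makes the convergence uniform on $\mathcal C$.

Choose $t_1$ so that $\theta^2+2\theta K\le1/(4C_1)$ at time $t_1$. Choose $t_2$ so that $K^2\|\Phi_{t_2}X\|_{\rm tr}\le1/4$ on $\mathcal C$. Applying (15) to $\Phi_{t_2}X$ gives

$$\|\Phi_{t_1+t_2}X\|_s\le\tfrac12\|X\|_s$$

for all traceless Hermitian $X$. Such $X$ therefore decay exponentially in $\|\cdot\|_s$.

Taking $X=\Phi_\tau\rho-\rho$ shows that $\Phi_t\rho$ is Cauchy in $\|\cdot\|_s$, and its limit $\sigma$ is a steady state. Taking $X=\rho-\sigma$ gives the stated bound. States with $\|\rho\|_s<\infty$ are dense and $\Phi_t$ contracts the trace norm, so every state converges to $\sigma$. This also proves uniqueness. Lemma 2(a) excludes a zero eigenvalue. ∎

**Proof of Theorem 1(b).** Let $s>\nu_+$ and suppose $\|\sigma\|_s<\infty$. By (12) and (14), ${\rm Tr}\,W\Phi_t\rho$ grows exponentially whenever its initial value is finite and exceeds $C/c$.

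Finite combinations of eigenvectors of $\sigma$ are dense, and the expectation value of $w$ is unbounded and lower semicontinuous. So one such combination defines a state $\rho$ with ${\rm Tr}\,W\rho>C/c$. This state obeys $\rho\le C'\sigma$ for some $C'$. Then $\Phi_t\rho\le C'\sigma$ for all $t$, which forbids the growth.

Finally, a Gibbs state of $H$ has all moments finite, because $V$ is smooth. ∎

**Proof of Theorem 1(c).** Choose $\nu_+<s<0$. Then $W$ is bounded and (11) holds. Since $W$ is elliptic, self-adjoint and injective, $W^{-1}P$ is bounded. Hence $P$ is at most a multiple of $W^2$, and

$$\mathcal L^*W\le-cW+2C_2W^2.$$

Let $\tilde\rho_t$ evolve with the bounded perturbation $\mathcal L-C_2\{W,\cdot\,\}$. By the Trotter formula, this evolution preserves positivity and does not increase the trace. The last inequality gives ${\rm Tr}\,W\tilde\rho_t\le e^{-ct}\,{\rm Tr}\,W\rho$. Duhamel's formula and the Schwarz inequality then give

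$$\|\Phi_t\rho-\tilde\rho_t\|_{\rm tr}\le2C_2\int_0^\infty d\tau\,({\rm Tr}\,W^2\tilde\rho_\tau)^{1/2}\le C_3\,({\rm Tr}\,W\rho)^{1/2}.$$

Take for $\rho$ a plane wave of such large momentum that the right side is at most $1/2$. For the projector $P'$ on any momentum ball, ${\rm Tr}\,P'\tilde\rho_t\to0$. Hence

$$\limsup_{t\to\infty}{\rm Tr}\,P'\Phi_t\rho\le\tfrac12.$$

Suppose that a steady state $\sigma$ exists. By Lemma 2(a), there is a state $\rho'\le C'\sigma$ with $\|\rho-\rho'\|_{\rm tr}<1/8$. For $P'$ large enough and all $t$,

$${\rm Tr}\,(1-P')\Phi_t\rho\le\tfrac18+C'\,{\rm Tr}\,(1-P')\sigma<\tfrac14.$$

This is a contradiction. ∎

## 4 Steady state and the Boltzmann distribution

Although $\sigma$ is never exactly thermal, its deviation can be bounded without solving for it. Assume $\nu_->4$. Write $\sigma=\sum_i\sigma_i|i\rangle\langle i|$ and $\langle X\rangle_\sigma={\rm Tr}\,X\sigma$, and define

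$$\bar\sigma_{ij}=\frac{\sigma_i+\sigma_j}{2},\qquad y_{ij}=\frac12\ln\frac{\sigma_j}{\sigma_i},\qquad\vartheta_{ij}=\frac{\tanh y_{ij}}{y_{ij}},$$

with $\vartheta_{ij}=1$ when $y_{ij}=0$. The small parameter is

$$\delta^2=\frac{\sum_\mu\langle[\dot A_\mu,[H,\dot A_\mu]]\rangle_\sigma}{16T\sum_\mu\langle\dot A_\mu^2\rangle_\sigma}.\tag{16}$$

**Theorem 2.** *(a) For $\nu_->4$, we have $\delta^2\ge0$ and*

$$\sum_{\mu,i,j}\bar\sigma_{ij}\vartheta_{ij}^2\,\big|\langle i|[\ln\sigma+H/T,\,A_\mu]|j\rangle\big|^2\le\delta^2\sum_{\mu,i,j}\bar\sigma_{ij}\,\big|\langle i|[H/T,\,A_\mu]|j\rangle\big|^2,\tag{17}$$

$$\sum_\mu\langle[A_\mu,[H,A_\mu]]\rangle_\sigma=\frac{1-\delta^2}{T}\sum_\mu\langle\dot A_\mu^2\rangle_\sigma.\tag{18}$$

*(b) Fix $V$ and $D$. There are energies $\Omega$ and $T_0$ such that $T\ge T_0$ implies $\nu_->4$ and $\delta^2\le\Omega/8T$. They depend only on $M$, $N_c$, $d$, bounds on $V$ and its derivatives, and the moments of $D_k/c_0$.*

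The left side of (17) vanishes for the Gibbs state. If $\sigma$ is diagonal in energy, (17) says that $\ln(\sigma_j/\sigma_i)$ agrees with $(E_i-E_j)/T$ to relative accuracy $\delta$, in a mean square weighted by the transitions. It is thus an analytic counterpart of the fit in [2].

Equation (18) says that the temperature read off from equipartition is exactly $T/(1-\delta^2)$. The constants in (b) are independent of the normalization of $D$. For a periodized Gaussian kernel and a periodized short-range potential, they stay bounded as $\ell\to\infty$.

*Proof of (a).* We combine entropy balance with energy balance, in the spirit of Spohn's entropy production [16]. Put $a=\langle i|A_\mu|j\rangle$ and $h=\langle i|[H,A_\mu]|j\rangle/T$, and omit the indices. Then

$$\langle i|L_\mu|j\rangle=a-h/4,\qquad\langle j|L_\mu|i\rangle=(a+h/4)^*.$$

Since $\|\sigma\|_4<\infty$, each term of $\mathcal L\sigma$ is trace class, and (14) gives $\mathcal L\sigma=0$. With $R_{ij}=\sum_\mu|\langle i|L_\mu|j\rangle|^2$, its diagonal elements read

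$$\sum_jR_{ij}\sigma_j=\sum_jR_{ji}\sigma_i.$$

Multiply by $\min(-\ln\sigma_i,n)$, sum over $i$, and let $n\to\infty$. This gives $\sum_{ij}R_{ij}\sigma_jy_{ij}=0$. The limit is justified by monotone convergence of the positive and negative parts separately. The negative part is finite because $\sigma_j\ln(\sigma_i/\sigma_j)\le\sigma_i$ and $\sum_{ij}R_{ij}\sigma_i=\sum_\mu\langle L_\mu L_\mu^\dagger\rangle_\sigma<\infty$.

Now symmetrize in $i,j$, using $\sigma_j-\sigma_i=2\bar\sigma\tanh y$. We obtain

$$\sum\bar\sigma\Big[2y\tanh y\,\big(|a|^2+\tfrac1{16}|h|^2\big)-y\,{\rm Re}\,a^*h\Big]=0.\tag{19}$$

Next, (5) gives

$$\mathcal L^*H=\sum_\mu\Big(\tfrac12[A_\mu,[H,A_\mu]]-\frac{\dot A_\mu^2}{2T}+\frac{[\dot A_\mu,[H,\dot A_\mu]]}{32T^2}\Big).$$

This operator lies in $\Psi^2$, by Lemma 1 for the kinetic energy and by counting orders for the potential. Its expectation value in $\sigma$ vanishes by (14), which is (18). In terms of matrix elements, (18) reads

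$$\sum\bar\sigma\Big[\tanh y\;{\rm Re}\,a^*h-\tfrac12|h|^2\Big]=-\frac{\delta^2}{2}\sum\bar\sigma|h|^2.\tag{20}$$

Subtract (20) from (19), and introduce $z=2ya-h=-\langle i|[\ln\sigma+H/T,A_\mu]|j\rangle$. The result is

$$\sum\bar\sigma\,Q=\frac{\delta^2}{2}\sum\bar\sigma|h|^2,\qquad Q=\frac\vartheta2|z|^2-\frac{1-\vartheta}{2}\,{\rm Re}\,z^*h+\frac{\vartheta y^2}{8}|h|^2.$$

The inequality $|y|\le|\sinh y|\cosh y$ is equivalent to $1-\vartheta\le\vartheta^2y^2$. For $y\ne0$, minimizing $Q$ over $h$ at fixed $z$ therefore gives

$$Q\ge\Big[\frac\vartheta2-\frac{(1-\vartheta)^2}{2\vartheta y^2}\Big]|z|^2\ge\frac{\vartheta^2}{2}|z|^2.$$

For $y=0$, $Q=|z|^2/2$. This proves (17) and $\delta^2\ge0$. ∎

*Proof of (b).* By (6), $\sum_kD_k(k\cdot\hat p)^2\ge c_0/C_F$. Equation (7) then gives $\nu_->4$ for large $T$.

The differential operator $\sum_\mu[\dot A_\mu,[H,\dot A_\mu]]$ has order two, because the derivatives of a given $A_\mu$ commute with each other. Also, (6) gives $\sum_\mu\dot A_\mu^2\ge2c_0p^2/M^2-C$. Hence there are $\Omega,\Omega'>0$ with

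$$\sum_\mu[\dot A_\mu,[H,\dot A_\mu]]\le\Omega\sum_\mu\dot A_\mu^2+\Omega',$$

where $\Omega$ and $\Omega'/c_0$ depend only on the stated quantities. With $I=\sum_\mu\langle\dot A_\mu^2\rangle_\sigma$, this means

$$16T\delta^2\le\Omega+\Omega'/I.$$

It therefore suffices to show that $I\ge\Omega'/\Omega$ for large $T$.

We have $[A_\mu,[H,A_\mu]]=2(\nabla A_\mu)^2/M+[A_\mu,U_\mu]$, where $U_\mu=V[\Theta,A_\mu]$ satisfies $\sum_\mu\|U_\mu\|^2<\infty$. The matrix elements of $[A_\mu,\sigma]$ are $\bar\sigma\vartheta(z+h)$. The Schwarz inequality and (17) bound $|\sum_\mu\langle[A_\mu,U_\mu]\rangle_\sigma|$ by

$$\frac{(1+\delta)\sqrt I}{T}\Big(\sum_\mu\|U_\mu\|^2\Big)^{1/2}.$$

Equations (6) and (18) now give

$$\frac IT\ge\frac{2dc_0}{M}-\frac{(1+\delta)\sqrt I}{T}\Big(\sum_\mu\|U_\mu\|^2\Big)^{1/2}.$$

If $I<\Omega'/\Omega$, then $\delta^2I\le\Omega'/8T$, and every term except $2dc_0/M$ is $O(1/T)$. This is impossible above some $T_0$ with the stated dependence. ∎

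To see the size of $\delta$, one can evaluate (16) for a widely separated pair with thermal momenta and Gaussian noise. This estimate is not part of the theorem. It gives $\delta^2\approx3(d+2)T/16M$, or about $0.06$ for the parameters of [2]. Note that (17) is an average over transitions. It does not control each individual level, and we do not claim that it is optimal.

## 5 Outlook

- The rate $\gamma$ comes from a compactness argument and is not explicit. Its dependence on the volume and on $T/M$ remains to be determined.
- The borderline cases $\nu=0$ and $s=\nu$ are left open, as is the window between $\nu_-$ and $\nu_+$ for anisotropic noise.
- The center-of-mass motion needs a new ingredient. A compact singlet moving fast as a whole does not randomize its color, so the averaging in Lemma 1 fails there. The unregulated Coulomb potential also needs a separate treatment.
- The tail and the threshold both come from the unbounded factor $(1-\Delta E/4T)^2$ in the transition rates. It would be useful to carry out the same analysis for the equations of [6], which avoid this expansion.
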